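\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\spnewtheorem{prop}{Property}{\bfseries}{\itshape}
\renewenvironment{proof}{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Connecting Plane Spanning Trees in\\ Simple Drawings of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that, in every simple drawing of $K_n$, any two plane spanning trees are joined by $O(n^2)$ crossing-free edge flips. This answers a question of Aichholzer et al.\ (GD 2022).
\end{abstract}

\section{Introduction}

A \emph{simple drawing} $D$ of a graph represents the vertices by distinct points of the sphere and the edges by Jordan arcs that pass through no other vertex, so that any two edges share at most one point, which is either a common end-vertex or a proper crossing. A subgraph is \emph{plane} if no two of its edges cross in $D$. Two plane spanning trees are \emph{compatible} if their union is plane. A \emph{flip} replaces one edge of a plane spanning tree by another edge so that the result is a compatible plane spanning tree. The \emph{compatibility graph} and the \emph{flip graph} of $D$ have the plane spanning trees as vertices; two trees are adjacent in the former if they are compatible, and in the latter if they differ by a flip.

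Connectivity of such graphs is what makes enumeration and local search possible, and it is well understood for straight-line drawings of $K_n$. There, the flip graph has diameter at most $2n-4$~\cite{af}, although computing flip distances is NP-hard~\cite{bdkuv}. The compatibility graph has diameter $O(\log n)$~\cite{aah,aahk}, and $\Omega(\log n/\log\log n)$ steps are sometimes needed~\cite{bruw}. The proofs of the upper bounds depend on convexity or on edge lengths.

Neither tool exists in a simple drawing, where even basic questions on plane subgraphs, such as the existence of a plane Hamiltonian cycle~\cite{rafla}, have proved very hard. Aichholzer et al.~\cite[Question~1]{akm} asked whether the compatibility graph of \emph{every} simple drawing of $K_n$ is connected. They proved that it is, with at most linear diameter, for cylindrical, monotone, and strongly c-monotone drawings. For arbitrary drawings they connected the stars, the double stars, and the twin stars to each other. They also showed that the answer is negative for complete bipartite graphs. We know of no later progress on the general question.

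If the drawn graph is not complete, then already deciding whether a plane spanning tree exists is NP-hard~\cite{kln}. Chimani, Di Battista, Frati, and Klein~\cite{cdfk} found a tractable case while studying clustered planarity. Their method is to follow a conflicting edge, complete it to a closed curve, and use the Jordan curve theorem to determine where a spanning tree can cross that curve. Each such argument justifies a local change, and the changes are repeated until the conflicts are under control.

\subsubsection*{Contribution and outline.} We answer the question of~\cite{akm} in the affirmative, with a polynomial bound. Two plane spanning trees of a simple drawing of $K_n$ that differ in $d$ edges are joined by at most $d(d+3)/2$ flips, none of which removes a common edge. If no edge crosses all three sides of a triangle, then they are also joined by $d+1$ compatible steps.

We use closed curves and local changes, which also appear in~\cite{cdfk}, to remove the conflicts between a tree and a prescribed edge $e$. The difficult case is the one in which $e$ returns to a face that it has already visited. A piece of $e$ then closes a curve around some vertices, and the tree can reach them only by crossing $e$. We show that a new edge always reaches them through that face. The other ingredients are results of Fulek and Ruiz-Vargas~\cite{fr,rv} and of Garc\'ia, Pilz, and Tejel~\cite{gpt}.

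Section~\ref{se:prel} collects these tools. Section~\ref{se:outline} describes the algorithm that produces the flips, Section~\ref{se:alg} proves it correct, and Section~\ref{se:concl} lists open questions.

\section{Maximal Plane Subgraphs, Holes, and Chords}\label{se:prel}

Throughout, $D$ is a simple drawing of $K_n$ with $n\geq 3$. As usual, we assume that the edges are piecewise linear and that no three of them cross at one point. We write $D[S]$ for the drawing induced by a vertex set $S$, and $e[a,b]$ for the part of an edge $e$ between two of its points. We rely on two published results. The first does not require the drawn graph to be complete.

\begin{lemma}[\cite{fr,rv}]\label{le:two}
In a simple drawing of a graph, let $H$ be a connected plane subgraph with at least two vertices, and let $v\notin V(H)$ be adjacent to every vertex of $H$. Then at least two of the edges from $v$ to $H$ cross no edge of $H$.
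\end{lemma}

\begin{lemma}[\cite{gpt}]\label{le:max}
Every maximal plane subgraph of a simple drawing of $K_n$, with $n\geq3$, is spanning and $2$-connected.
\end{lemma}

In particular, every face of a maximal plane subgraph is bounded by a cycle.

\begin{remark}
These two lemmata already imply that the compatibility graph is connected, by induction on $n$. Fix a vertex $v$. By Lemma~\ref{le:max}, every plane spanning tree is compatible with a tree $S+e$ in which $v$ is a leaf with edge $e$. Given two such trees $S+e$ and $S'+e'$, take a compatible sequence $S=S_0,\dots,S_t=S'$ in $D-v$. By Lemma~\ref{le:two}, some edge $e_i$ at $v$ does not cross $S_{i-1}\cup S_i$. Then $S_0+e$, $S_0+e_1$, $S_1+e_1$, $S_1+e_2,\dots,S_t+e_t$, $S_t+e'$ is a compatible sequence. Its length doubles with each vertex, so a polynomial bound needs a different argument.
\end{remark}

Let $C$ be a plane cycle. Its edges are its \emph{sides}, and the other edges between its vertices are its \emph{diagonals}. Let $h$ be one of the two open regions bounded by $C$, and let $P$ be the closed disk complementary to $h$. We call $h$ a \emph{hole} if no diagonal meets $h$. In that case, a \emph{chord} of an edge $e$ is a subarc of $e$ in $P$ that joins two consecutive crossings of $e$ with $C$. Between any two arcs of $e$ in $h$ there is a chord.

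\begin{lemma}\label{le:chord}
Let $h$ be a hole bounded by $C$. Every edge has at most one chord. An edge with an end-vertex on $C$ has no chord, and hence has at most one arc in $h$.
\end{lemma}

\begin{proof}
A chord ends on two distinct sides, so it splits $P$ into two parts, each containing a vertex of $C$. An edge joining vertices of $C$ in different parts lies in $P$, and therefore meets the chord.

Suppose that $e$ has a chord and an end-vertex $x$ on $C$. Then the edge from $x$ to a vertex of $C$ in the other part meets $e$ twice, which is impossible. Suppose that $e$ has two chords. Each of them cuts off a vertex of $C$ from the other chord, and the edge between these two vertices meets $e$ twice.
\end{proof}

The next lemma is due to Garc\'ia et al.~\cite{gpt}. Since all that follows rests on it, we include a proof.

\begin{lemma}\label{le:hole}
If a region $h$ bounded by a plane cycle $C$ contains no diagonal entirely, then $h$ is a hole. In particular, every face of a maximal plane subgraph is a hole.
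\end{lemma}

\begin{proof}
We use induction on the length of $C$; a triangle has no diagonals. Let $C$ have length at least four, and extend it to a maximal plane subgraph $M$ of $D[V(C)]$. All added edges avoid $h$. Thus $M$ is outerplanar and has a vertex $v$ of degree two, with neighbors $a$ and $b$.

We first show that $M-v$ is maximal in $D[V(C)\setminus\{v\}]$. Suppose that an edge $g$ could be added. By Lemma~\ref{le:two}, two edges at $v$ do not cross $M-v+g$. They do not cross $M$, so they are $va$ and $vb$. Hence $g$ could be added to $M$, a contradiction.

By Lemma~\ref{le:max}, $M-v$ is $2$-connected. This forces $ab\in M$, since otherwise the neighbor of $a$ that is farthest along the path $C-v$ would be a cut-vertex. Let $C'=C-v+ab$. The region $h'\supset h$ bounded by $C'$ is a face of $M-v$, so it is a hole by induction. Let $P'$ be its complement. It remains to consider the edges $vx$ with $x\notin\{a,b\}$.

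Such an edge starts in $h'$. It crosses $C'$ at least once, since otherwise it would lie entirely in $h$. By Lemma~\ref{le:chord}, it crosses $C'$ exactly once and then runs in $P'$ to $x$. If it crosses $ab$, then it avoids $h$, as required. Otherwise, its last arc splits $P'$ into two parts, and we call the part not containing $ab$ its \emph{pocket}.

Suppose that pockets exist. Choose $vx$ so that its pocket contains as few vertices of $C'$ other than $x$ as possible. Let $s$ be the end-vertex of the crossed side that lies in the pocket; then $s\notin\{x,a,b\}$. The edge $vs$ cannot cross $vx$, so its last arc lies in the pocket of $vx$. Hence $vs$ has a pocket with fewer vertices, a contradiction.
\end{proof}

\section{Algorithm Outline}\label{se:outline}

The algorithm turns a plane spanning tree $T$ into a plane spanning tree $T'$ by inserting the edges of $T'$ one at a time. Let $e\in T'\setminus T$, and let $X$ be the set of edges of $T$ that cross $e$. If $X$ is empty, then a single flip inserts $e$. Otherwise, we look for a \emph{bypass}: an edge that crosses neither $e$ nor $T$ and joins two different components of $T-X$. The cycle that a bypass forms with $T$ contains an edge of $X$, and exchanging the two edges removes one conflict with $e$.

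The whole difficulty is to show that a bypass exists. We extend $T$ to a maximal plane subgraph $M$ and follow $e$ through the faces of $M$. If $e$ meets $T$ early enough, then a bypass can be found in $M$ ({\sc Exchange~1}). If not, then we construct one outside $M$, through the first face that $e$ visits twice ({\sc Exchange~2}). The graph $M$ is needed only for the proof. The procedure itself is given in Algorithm~\ref{a:alg}.

\begin{algorithm}[tb]
\begin{algorithmic}[1]
\While{$T\neq T'$}
 \State choose an edge $e\in T'\setminus T$
 \While{the set $X$ of edges of $T$ that cross $e$ is not empty}
  \State find a bypass $g$ \Comment{{\sc Exchange 1} (L\ref{le:ex1}) or {\sc Exchange 2} (L\ref{le:ex2})}
  \State choose $f\in X$ on the cycle of $T+g$, and set $T:=T+g-f$
 \EndWhile
 \State choose $f\notin T'$ on the cycle of $T+e$, and set $T:=T+e-f$
\EndWhile
\end{algorithmic}
\caption{Flipping a plane spanning tree $T$ into a plane spanning tree $T'$.}\label{a:alg}
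\end{algorithm}

\section{Algorithm}\label{se:alg}

Fix a plane spanning tree $T$, an edge $e=rw$ with $X\neq\emptyset$, and a maximal plane subgraph $M\supseteq T$. Going from $r$ to $w$, the edge $e$ visits faces $F_0,\dots,F_m$ of $M$, and it crosses an edge $c_i$ when passing from $F_{i-1}$ to $F_i$. Let $j$ be the smallest index such that $F_j$ is visited again later; if there is no such index, let $j=m$.

Each of $F_0,\dots,F_{j-1}$ is visited exactly once, so $e$ splits it into a left part and a right part. Likewise, $e$ splits each $c_i$ into a left half and a right half. Let $L$ be the subgraph of $M$ formed by the vertices and the whole edges on the boundaries of these left parts. It is a union of paths, from $r$ to the left end-vertex of $c_1$, from there to the left end-vertex of $c_2$, and so on up to $c_j$. Define $R$ in the same way on the right. (If $j=0$, both consist of $r$ alone.) The following is immediate.

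\begin{prop}\label{pr:corridor}
The graphs $L$ and $R$ are connected, contain $r$, and are not crossed by $e$. Suppose that an edge leaves $F_j$ through the left half of $c_j$ and afterwards crosses neither $e$ nor $L$. Then it stays in the left parts of $F_0,\dots,F_{j-1}$, crosses no further edges of $M$ except some of $c_1,\dots,c_{j-1}$, and ends at a vertex of $L$.
\end{prop}

We begin with the easy exchange.

\begin{lemma}[{\sc Exchange 1}]\label{le:ex1}
If $T$ contains one of $c_1,\dots,c_j$, then a bypass exists.
\end{lemma}

\begin{proof}
Let $c_i\in T$ with $i\leq j$. Its end-vertices lie in different components of $T-X$, and they are joined by a path in $L\cup R$. Some edge of this path joins two different components of $T-X$. It belongs to $M$, so it does not cross $T$, and by Property~\ref{pr:corridor} it does not cross $e$.
\end{proof}

Lemma~\ref{le:ex1} applies whenever no face is visited twice. In the next four lemmata we therefore assume that $h=F_j$ is visited twice; see Fig.~\ref{fig:loop}. By Lemma~\ref{le:hole}, $h$ is a hole. Let $C$ be its boundary and $P$ its complement.

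\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\fill[gray!12] (0,1.5)--(1.5,0)--(0,-1.5)--(-1.5,0)--cycle;
\fill[gray!40] (0,1.5)--(0.6,0.9)--(-0.6,0.9)--cycle;
\draw (0,1.5)--(1.5,0)--(0,-1.5)--(-1.5,0)--cycle;
\draw[very thick] (0.45,-0.45)--(1,-1) .. controls (2.4,-0.9) and (2.4,0.9) .. (1.1,0.9)
 --(-1.1,0.9) .. controls (-2.4,0.9) and (-2.4,-0.9) .. (-1,-1)--(-0.45,-0.45);
\draw[dashed] (0.45,-0.45)--(0.55,-1.4) .. controls (3.4,-1.8) and (3.4,2.2) .. (0,1.5);
\foreach \x/\y in {0/1.5,1.5/0,0/-1.5,-1.5/0,0.45/-0.45,-0.45/-0.45} \fill (\x,\y) circle (1.6pt);
\node at (-0.15,1.72) {$y_1$}; \node at (0,-1.72) {$u$}; \node at (1.74,0.05) {$u'$};
\node at (0.33,-0.25) {$r$}; \node at (-0.33,-0.25) {$w$};
\node at (1.05,-0.72) {$p$}; \node at (0.72,1.08) {$q$};
\node at (0,0.72) {$\kappa$}; \node at (0,1.12) {$A$};
\node at (2.27,0) {$\alpha$}; \node at (-2.32,0) {$\alpha'$}; \node at (-1.7,1.4) {$h$};
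\end{tikzpicture}
\caption{An edge $e$ (thick) that visits the hole $h$ twice. The disk $P$ is shaded, and $h$ is drawn as its exterior. The edge $y_1r$ is dashed.}
\label{fig:loop}
\end{center}
\end{figure}

The edge $e$ has a chord. By Lemma~\ref{le:chord}, neither $r$ nor $w$ is on $C$, so $j\geq1$, and $e$ consists of five consecutive arcs:
\begin{itemize}
\item an arc in $P$ from $r$ to a point $p$ of $c_j$;
\item an arc $\alpha$ in $h$ from $p$ to a point $q$ of $c_{j+1}$;
\item the chord $\kappa$;
\item an arc $\alpha'$ in $h$; and
\item an arc in $P$ that ends at $w$.
\end{itemize}

The chord $\kappa$ splits $P$ into two closed parts. Let $A$ be the one that does not contain $c_j$. Let $y_1,\dots,y_k$ be the vertices of $C$ in $A$, in their order along $C$, with $y_1$ an end-vertex of $c_{j+1}$. Let $y_{k+1}$ be the next vertex of $C$, so that $\kappa$ ends on the side $y_ky_{k+1}$. After reflecting the drawing if necessary, $y_1$ is the left end-vertex of $c_{j+1}$. Let $u$ be the left and $u'$ the right end-vertex of $c_j$. Walking along $C$ from $q$, we meet $y_1,\dots,y_k$, the end of $\kappa$, the vertex $u$, and the point $p$, in this order.

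\begin{lemma}\label{le:sep}
Every path in $M$ from a vertex of $L$ to a vertex in $A$ contains an edge crossed by $e$. In particular, no vertex of $L$ is in $A$. Further, $\kappa$ meets $y_iu$ and $y_iu'$ for $1\leq i\leq k$.
\end{lemma}

\begin{proof}
Join the two ends of $\kappa$ by an arc through $h$. The resulting closed curve separates the vertices in $A$ from $u$, and it meets $M$ only in edges crossed by $e$. Since $L$ is connected, contains $u$, and is not crossed by $e$, all of $L$ lies on the same side as $u$. The first two statements follow from the Jordan curve theorem. The last one holds because $y_iu$ and $y_iu'$ lie in $P$ and have exactly one end-vertex in $A$.
\end{proof}

A \emph{link} is an edge $g$ from a vertex $y_i$, with $1\leq i\leq k$, to a vertex of $L$, such that:
\begin{itemize}
\item[(a)] $g$ crosses neither $e$ nor $L$;
\item[(b)] $g$ has exactly one arc in $h$, and this arc ends on the left half of $c_j$; and
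\item[(c)] this arc either starts at $y_i$, or is preceded by a single arc in $A$ from $y_i$ to a side $y_\ell y_{\ell+1}$ with $i<\ell\leq k$.
\end{itemize}
The \emph{span} of $g$ is $0$ in the first case of (c), and $\ell-i$ in the second.

To find a link, we apply Lemma~\ref{le:two} to an auxiliary drawing in which all the edges that leave $y_1$ in unwanted directions are blocked.

\begin{lemma}\label{le:link}
There exists a link.
\end{lemma}

\begin{proof}
Call the edges from $y_1$ to $V(L)$ \emph{rays}. Order them by turning once around $y_1$, starting at $c_{j+1}$ and sweeping first through $h$. If $c_{j+1}$ is itself a ray, then it comes last. Let $\rho$ be the last ray that meets $e[r,q]$ in a point other than $q$, and let $t$ be this point. Such a ray exists, since $y_1r$ meets $e$ in $r$. As $\rho$ meets $e$ only once, it avoids $\kappa$.

\paragraph{Step 1: choosing a ray.} Draw a new edge $e^*$ as follows. It starts at $r$ and follows $e$ until just before $q$. It then runs in $h$ closely along $c_{j+1}$ towards $y_1$. Finally, it circles $y_1$ closely, in the direction opposite to our order, and it stops at a new vertex $w^*$ once it has crossed exactly the rays that come after $\rho$. Join $w^*$ to $y_1$ by a short uncrossed edge.

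A ray after $\rho$ meets $e^*$ only on the circular part, and only once. Any other ray meets $e^*$ only where it meets $e[r,q]$. Hence $L$, $e^*$, the rays, and $y_1w^*$ form a simple drawing. The graph $L+e^*$ is connected and plane, and it does not contain $y_1$ by Lemma~\ref{le:sep}. By Lemma~\ref{le:two}, some edge at $y_1$ other than $y_1w^*$ does not cross it. This is a ray $g$ that does not come after $\rho$ and crosses neither $L$ nor $e[r,q]$. We show that $g$ is a link.

\paragraph{Step 2: $g$ does not cross $e$.} Consider the simple closed curve
\[
\Gamma=\rho[y_1,t]\cup e[t,q]\cup c_{j+1}[q,y_1].
\]
Let $\Omega$ be the closed region bounded by $\Gamma$ that contains the angle at $y_1$ swept from $c_{j+1}$ to $\rho$. If $g=\rho$, then $t=r$ and $g\subset\Gamma$. Otherwise, $g$ starts inside $\Omega$ and cannot cross $\Gamma$. In both cases $g\subset\Omega$.

Along $c_{j+1}[q,y_1]$, the region $\Omega$ lies on the side of $h$. Thus $e$ leaves $\Omega$ at $q$. It never meets $\Gamma$ again, because it has already met both $\rho$ and $c_{j+1}$. So $g$ does not cross $e[q,w]$ either, and (a) holds.

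\paragraph{Step 3: the route of $g$.} We first determine $\Omega\cap h$. The arc $\rho[y_1,t]$ avoids $\kappa$, so it can leave $A$ only through $h$. By Lemma~\ref{le:chord}, it has exactly one arc $\beta$ in $h$, which starts in $A\cap C$.

If $t\in\alpha$, then $\beta$ ends at $t$. Otherwise $t\in e[r,p]$. Let $W\subset P$ be the triangle bounded by $y_1u$, $y_1u'$, and $c_j$. By Lemma~\ref{le:sep}, the arc $e[r,p]$ crosses neither $y_1u$ nor $y_1u'$, so it lies in $W$. The ray $\rho$ cannot cross these two edges, and it cannot reach $t$ inside $P$ without meeting $\kappa$. Hence it enters $W$ through $c_j$. As $\beta$ does not cross $\alpha$, it ends on the left half of $c_j$.

In both cases, $\Omega\cap h$ is the part of $h$ between $\alpha$ and $\beta$. Its boundary meets $C$ only in $A$ and in the left half of $c_j$.

Now $g$ also avoids $\kappa$ and ends outside $A$. So it has exactly one arc in $h$, and this arc lies in $\Omega\cap h$. If this arc ended in $A$, then the rest of $g$ would stay in $A$, which is impossible. Hence it ends on the left half of $c_j$, and (b) holds. Before entering $h$, the edge $g$ lies in $A$. It cannot cross a side incident to $y_1$, so (c) holds as well.
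\end{proof}

A link of positive span crosses a side of $C$ that might belong to $T$. The next lemma removes this defect.

\begin{lemma}\label{le:span}
There exists a link of span $0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:link}, we can choose a link $g$ of minimum span. Suppose, for a contradiction, that its first arc runs in $A$ from $y_i$ to a point $z$ of $y_\ell y_{\ell+1}$, with $\ell>i$. This arc cuts off from $P$ a closed region $B\subset A$ whose vertices on $C$ are $y_i,\dots,y_\ell$. Let $\beta$ be the arc of $g$ in $h$, and let $h_0$ be the part of $h$ between $\alpha$ and $\beta$. The boundary of $h_0$ meets $C$ in four pieces:
\begin{itemize}
\item[(i)] a part of the left half of $c_j$;
\item[(ii)] the arc $c_{j+1}[q,y_1]$;
\item[(iii)] the path $Y=(y_1,\dots,y_\ell)$; and
\item[(iv)] the part of $y_\ell y_{\ell+1}$ between $y_\ell$ and $z$.
\end{itemize}

The arc $\alpha'$ starts at the end of $\kappa$, which comes after $z$ along $C$, and it does not cross $\beta$. Hence $\alpha'$ avoids the closure of $h_0$, and it ends on a side of the path $(y_\ell,y_{\ell+1},\dots,u)$ of $C$. It follows that $e$ does not cross $Y$ and does not meet $B$.

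By Property~\ref{pr:corridor}, $g$ crosses $C$ only in $y_\ell y_{\ell+1}$ and $c_j$. Therefore $H=L\cup Y\cup\{e,g\}$ is plane. Extend $H$ to a maximal plane subgraph of $D[V(H)]$. By Lemma~\ref{le:max}, $y_i$ is not a cut-vertex of this subgraph. So there is an edge $g'=y_sx$ that does not cross $H$, with $i<s\leq \ell$ and $x\in V(H)\setminus\{y_i,\dots,y_\ell\}$.

The vertex $x$ is not in $B$. Also, $g'\neq y_\ell y_{\ell+1}$, as that side is crossed by $g$. Thus $g'$ either starts into $h_0$, or starts into $B$ and enters $h_0$ through (iv). By Lemma~\ref{le:chord}, this is its only arc in $h$. Since $h$ is a hole, $x$ is not on $C$. We now determine where the arc ends.

It does not end on (iii), because $g'$ does not cross $Y$. It does not end on (iv), because the rest of $g'$ would then stay in $B$.

Suppose that it ends on (ii). Then the rest of $g'$ stays in $A$, so $x=w$ by Lemma~\ref{le:sep}. The edge $y_su$ splits $P$ into two parts, one incident to $c_{j+1}$ and the other incident to the side on which $\alpha'$ ends. (It is a diagonal: otherwise $s=\ell=k$, and $\alpha'$ would start and end on the side $y_ku$.) The last arc of $g'$ lies in the first part, since $g'$ is adjacent to $y_su$. The last arc of $e$ lies in the second part, since $\kappa$ already meets $y_su$. Both arcs end at $w$, which is a contradiction.

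Hence the arc ends on (i). By Property~\ref{pr:corridor}, $x\in V(L)$, so $g'$ is a link. Its span is $0$ or $\ell-s$, which is less than $\ell-i$. This contradicts the choice of $g$.
\end{proof}

We can now handle the case that Lemma~\ref{le:ex1} left open.

\begin{lemma}[{\sc Exchange 2}]\label{le:ex2}
If $T$ contains none of $c_1,\dots,c_j$, then a bypass exists.
\end{lemma}

\begin{proof}
Since $X\neq\emptyset$, we have $j<m$, so $F_j$ is visited twice. Let $g$ be a link of span $0$, as given by Lemma~\ref{le:span}. It does not cross $e$. It runs through the face $h$ directly to $c_j$, so by Property~\ref{pr:corridor} the only edges of $M$ that it can cross are $c_1,\dots,c_j$. Hence it does not cross $T$. By Lemma~\ref{le:sep}, its end-vertices lie in different components of $T-X$.
\end{proof}

Together, the two exchanges yield our main result.

\begin{theorem}\label{th:main}
Let $T$ and $T'$ be plane spanning trees of a simple drawing of $K_n$, and let $d=|T'\setminus T|$. Then $T$ can be transformed into $T'$ by at most $d(d+3)/2$ flips, none of which removes an edge of $T\cap T'$. In particular, the flip graph and the compatibility graph are connected and have diameter at most $(n-1)(n+2)/2$. Given the pairs of crossing edges, the flips can be computed in $O(n^4)$ time.
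\end{theorem}

\begin{proof}
Consider an iteration of the outer loop of Algorithm~\ref{a:alg} that starts with $|T'\setminus T|=\delta$. No edge of $T'$ crosses $e$, so $X\subseteq T\setminus T'$ and $|X|\leq\delta$. While $X\neq\emptyset$, a bypass $g$ exists by Lemmata~\ref{le:ex1} and~\ref{le:ex2}. Since $T+g$ is plane, exchanging $f$ for $g$ is a flip, and it decreases $|X|$ by one. Once $X$ is empty, $T+e$ is plane and its cycle is not contained in $T'$, so one more flip inserts $e$.

No edge of $T'$ is ever removed. Hence the iteration decreases $\delta$ and uses at most $\delta+1$ flips. The total is at most $\sum_{\delta=1}^{d}(\delta+1)=d(d+3)/2$, and $d\leq n-1$.

For the running time, store for each edge the number of edges of the current tree that cross it. Updating these numbers after a flip takes $O(n^2)$ time, and so does scanning all edges for a bypass.
\end{proof}

When no face can be visited twice, all conflicts with $e$ can be removed at once. The hypothesis of the next theorem holds for straight-line drawings and, more generally, for the convex drawings of Arroyo et al.~\cite{amrs}, in which any five vertices induce a drawing isomorphic to a straight-line one.

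\begin{theorem}\label{th:linear}
Suppose that no edge of $D$ crosses all three sides of a triangle. Then any two plane spanning trees $T$ and $T'$ have distance at most $|T'\setminus T|+1\leq n$ in the compatibility graph.
\end{theorem}

\begin{proof}
Let $M$ be a maximal plane subgraph and let $e$ be an edge that crosses it. If $e$ visited a face twice, then by Lemma~\ref{le:sep} it would cross all three sides of the triangle $y_1uu'$. So $j=m$, and $L\cup R$ joins the end-vertices of every edge crossed by $e$. Hence the edges of $M$ that do not cross $e$ form a connected spanning subgraph. This is also true if $e$ crosses no edge of $M$.

Let $T'\setminus T=\{e_1,\dots,e_d\}$, let $K_i=(T\cap T')\cup\{e_1,\dots,e_i\}$, and let $T_0=T$. Assume that $T_{i-1}\cup K_{i-1}$ is plane, and extend it to a maximal plane subgraph $M_i$. The forest $K_{i-1}$ does not cross $e_i$. So it extends to a spanning tree $T_i$ of $M_i$ that does not cross $e_i$. Then $T_i$ is compatible with $T_{i-1}$, and $T_i\cup K_i$ is plane. Finally, $T_d$ is compatible with $K_d=T'$.
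\end{proof}

\section{Conclusions}\label{se:concl}

We proved that the plane spanning trees of every simple drawing of $K_n$ are connected by flips, and that a quadratic number of flips suffices. We do not know whether this bound is tight, and a linear bound would match the straight-line case. For the compatibility graph, the gap between $\Omega(\log n/\log\log n)$ and $O(n^2)$ is wider still. By the proof of Theorem~\ref{th:linear}, the only obstacle to a linear bound in our approach is an edge that returns to several faces. Lemma~\ref{le:ex2} treats these faces one at a time, and it would be interesting to treat many of them in a single compatible step.

\begin{thebibliography}{99}

\bibitem{aahk} O. Aichholzer, F. Aurenhammer, C. Huemer, H. Krasser. Transforming spanning trees and pseudo-triangulations. Inf. Process. Lett. 97, 19--22 (2006)

\bibitem{aah} O. Aichholzer, F. Aurenhammer, F. Hurtado. Sequences of spanning trees and a fixed tree theorem. Comput. Geom. 21, 3--20 (2002)

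\bibitem{akm} O. Aichholzer, K. Knorr, W. Mulzer, N. El Maalouly, J. Obenaus, R. Paul, M. M. Reddy, B. Vogtenhuber, A. Weinberger. Compatible spanning trees in simple drawings of $K_n$. In: Graph Drawing (GD 2022). arXiv:2208.11875

\bibitem{amrs} A. Arroyo, D. McQuillan, R. B. Richter, G. Salazar. Convex drawings of the complete graph: topology meets geometry. Ars Math. Contemp. 22 (2022)

\bibitem{af} D. Avis, K. Fukuda. Reverse search for enumeration. Discrete Appl. Math. 65, 21--46 (1996)

\bibitem{bdkuv} H. B. Bjerkevik, J. Dorfer, L. Kleist, T. Ueckerdt, B. Vogtenhuber. Flip distance of non-crossing spanning trees: NP-hardness and improved bounds. arXiv:2603.22262 (2026)

\bibitem{bruw} K. Buchin, A. Razen, T. Uno, U. Wagner. Transforming spanning trees: a lower bound. Comput. Geom. 42, 724--730 (2009)

\bibitem{cdfk} M. Chimani, G. Di Battista, F. Frati, K. Klein. Advances on testing c-planarity of embedded flat clustered graphs. arXiv:1408.2595 (2014)

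\bibitem{fr} R. Fulek, A. J. Ruiz-Vargas. Topological graphs: empty triangles and disjoint matchings. In: Symposium on Computational Geometry (SoCG 2013)

\bibitem{gpt} A. Garc\'ia, A. Pilz, J. Tejel. On plane subgraphs of complete topological drawings. Ars Math. Contemp. 20, 69--87 (2021)

\bibitem{kln} J. Kratochv\'il, A. Lubiw, J. Ne\v{s}et\v{r}il. Noncrossing subgraphs in topological layouts. SIAM J. Discrete Math. 4, 223--244 (1991)

\bibitem{rafla} N. H. Rafla. The good drawings $D_n$ of the complete graph $K_n$. PhD thesis, McGill University (1988)

\bibitem{rv} A. J. Ruiz-Vargas. Empty triangles in complete topological graphs. Discrete Comput. Geom. 53, 703--712 (2015)

\end{thebibliography}

\end{document}
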